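# On the deviations of traces of sub-Gaussian random matrices at all scales

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a large deviations principle for the moments of the empirical spectral measure of real or complex Wigner matrices with sub-Gaussian entries. When the diagonal is bounded, sub-Gaussianity is the only requirement on the tails of the other entries. We then find the logarithmic asymptotics of $\mathbb P(\operatorname{tr}X_N^p-\mathbb E\operatorname{tr}X_N^p\ge t)$ for $1\ll t\ll N^{p/2}$. They show a first-order transition at $t\asymp N^{p/(2p-2)}$, from a Gaussian regime to a regime governed by outliers. At that scale, even powers require a vanishing third moment, and we show that this condition cannot be removed. We also obtain the large deviations of the moments of $\beta$-ensembles without any convexity of the potential.

## 1 Introduction and main results

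Let $X$ be a Wigner matrix of size $N$ and $X_N=X/\sqrt N$. By Wigner's theorem, $\frac1N\operatorname{tr}X_N^p$ converges to the $p$-th moment $m_p$ of the semicircular law $\sigma_{sc}$, and $\operatorname{tr}X_N^p$ has Gaussian fluctuations of order one (see [2, Section 2.1]). For $p\ge3$, a few distant eigenvalues can change this moment without changing the limiting spectral measure. Its large deviations therefore need a separate study.

This study was begun by Augeri [3]. She proved large deviations principles (LDP) for Gaussian Wigner matrices, for Wigner matrices with stretched exponential tails, and for $\beta$-ensembles with a convex potential growing like $|x|^\alpha$, $\alpha\ge2$. In [4] she considered sub-Gaussian matrices satisfying a convex concentration property, whose log-Laplace transforms have bounded derivatives of orders $2$ to some $\ell>p$. She obtained an upper bound and a lower bound, and showed that they coincide for the *sharp* sub-Gaussian laws of Guionnet and Husson [14], with GOE or GUE covariance. For the largest eigenvalue beyond the sharp class, see [12].

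Neeman, Radin and Sadun [17] proved an LDP for the top singular values, at scales between $\sqrt N$ and $N$, of any real sub-Gaussian matrix with zero diagonal. The constant $\kappa$ below is theirs. For eigenvalues, which are what matters when $p$ is odd, their bounds match only under a sign condition on the law of the entries.

Less is known at intermediate scales. For triangles in the random graph $G(n,m)$, a sharp change from Gaussian behavior to behavior driven by one eigenvalue is conjectured in [17], and the order of magnitude of the exponent on the Gaussian side was established in [1]. For Gaussian matrices, the escape of one eigenvalue is also studied in the physics paper [18].

### 1.1 Main results

We identify $\mathbb C$ with $\mathbb R^2$ and write $z\cdot w=\Re(\bar zw)$. A star denotes the Legendre transform. Throughout the discussion of Wigner matrices, $p\ge3$ is an integer.

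**1.1 Definition.** A *sub-Gaussian Wigner matrix* is a Hermitian matrix $X$ with independent entries $(X_{ij})_{i\le j}$, distributed as $\xi$ for $i<j$ and as $\zeta$ for $i=j$. The variables $\xi\in\mathbb C$ and $\zeta\in\mathbb R$ are centered, $\mathbb E|\xi|^2=1$, and $\mathbb Ee^{c|\xi|^2}+\mathbb Ee^{c\zeta^2}<\infty$ for some $c>0$. We allow $\zeta=0$. We exclude the degenerate case where $\xi$ is almost surely purely imaginary.

Set
$$\Lambda(z)=\log\mathbb Ee^{z\cdot\xi},\qquad \Lambda_0(s)=\log\mathbb Ee^{s\zeta},\qquad \Lambda_\infty(z)=\limsup_{x\to+\infty}x^{-2}\Lambda(xz),$$
$$b_\pm=\liminf_{x\to+\infty}-x^{-2}\log\mathbb P(\pm\zeta>x)\in(0,+\infty].$$
Let $b(x)=b_\pm x^2$ for $\pm x>0$, and $b(0)=0$.

We say that $\zeta$ has *regular tails* if $b_\pm$ are limits. We say that $\xi$ has regular tails if $\xi/x$ satisfies, as $x\to\infty$, an LDP with speed $x^2$ and a convex good rate function. That rate function is then $\Lambda_\infty^*$, by [13, Theorem 4.5.10]. Bounded variables and Gaussian variables have regular tails.

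**Assumption (R).** The variable $\zeta$ has regular tails, and one of the following holds:

1. $b_+=b_-=+\infty$ (for instance, $\zeta$ is bounded);
2. $\xi$ has regular tails;
3. $\xi$ is real and $p$ is even.

For a Hermitian matrix $A$ of any size, let
$$I(A)=\sum_ib(A_{ii})+\sum_{\substack{i<j\\A_{ii}=A_{jj}=0}}\Lambda^*(A_{ij})+\sum_{\text{other }i<j}\Lambda_\infty^*(A_{ij}),$$
and define
$$c_p=\inf_{\operatorname{tr}A^p>0}\frac{I(A)}{(\operatorname{tr}A^p)^{2/p}},\qquad c_p^-=\inf_{\operatorname{tr}A^p<0}\frac{I(A)}{|\operatorname{tr}A^p|^{2/p}}.$$
We will see that $0<c_p<\infty$. For even $p$, $c_p^-=+\infty$. For odd $p$, $c_p^-$ is the constant $c_p$ of $-X$.

**1.2 Theorem.** *Let $X$ be a sub-Gaussian Wigner matrix satisfying (R). Then $\frac1N\operatorname{tr}X_N^p$ satisfies an LDP with speed $N^{1+2/p}$ and good rate function*
$$J_p(x)=\begin{cases}c_p\,(x-m_p)^{2/p}&\text{if }x\ge m_p,\\ c_p^-\,(m_p-x)^{2/p}&\text{if }x<m_p.\end{cases}$$

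**1.3 Proposition.** *Let $\kappa=\inf_{z\ne0}\Lambda^*(z)/(2|z|^2)$.*

*(a) If $p$ is even and this infimum can be restricted to real $z$, then $c_p=\min(b_+,b_-,\kappa)$. This applies to every real $\xi$.*

*(b) If $p$ is odd and the infimum can be restricted to $z>0$, then $c_p=\min(b_+,\kappa)$. This applies to every real symmetric $\xi$.*

**1.4 Remark.** In Theorem 1.2, the regularity of the tails serves only to plant the nonzero diagonal entries of $A$ and their rows. So (R) can be dropped whenever $c_p$ and $c_p^-$ are approached by matrices with zero diagonal. This is the case for the sharp sub-Gaussian matrices of [4], for which $b_\pm\ge\kappa=\beta/4$, with $\beta=1$ or $2$ in the real or complex case. We thus recover that result, and [3, Theorem 1.4] for GOE or GUE off-diagonal entries.

Theorem 1.2 is the case $t\asymp N$ of our main result. Let $Y$ be $X$ with its diagonal set to zero, and put
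$$T_N=\operatorname{tr}X_N^p-Nm_p,\qquad \sigma_N^2=\operatorname{Var}(\operatorname{tr}Y_N^p),\qquad a=p\,m_{p-1},\qquad t_c=N^{\frac p{2p-2}}.$$
We have $\mathbb ET_N=O(1)$, and $\sigma_N$ is bounded away from $0$ and $\infty$. Define
$$\Psi_N(t)=\inf\Big\{\frac{y^2}{2\sigma_N^2}+N\Lambda_0^*\Big(\frac z{\sqrt N}\Big)+c_pNs^{2/p}\ :\ y,z\in\mathbb R,\ s\ge0,\ y+az+s\ge t\Big\}.$$

**1.5 Theorem.** *Let $X$ be a sub-Gaussian Wigner matrix satisfying (R), and let $1\ll t_N\ll N^{p/2}$. If $p$ is even and $\mathbb E|\xi|^2\xi\neq0$, assume also that $t_N/t_c$ has no limit point in $(0,\infty)$. Then*
$$\log\mathbb P(T_N\ge t_N)=-(1+o(1))\,\Psi_N(t_N).$$

For odd $p$, the lower tail follows by applying the theorem to $-X$. The range joins the scale of the central limit theorem to the scale $N^{p/2}$, where the speed is $N^2$ and the framework is that of [10].

**1.6 Remark.** Suppose that $p$ is even or $\zeta=0$. Minimizing in $s$ shows that $\Psi_N(t)=t^2/(2\sigma_N^2)$ up to
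$$t_*=\frac{p-1}{p-2}\Big(\frac{2(p-2)}p\,c_p\sigma_N^2N\Big)^{\frac p{2p-2}}.$$
At $t_*$, the optimal ratio $s/t$ jumps from $0$ to $\frac{p-2}{p-1}$. For $t\gg t_*$ we have $\Psi_N(t)\sim c_pNt^{2/p}$. This parallels Nagaev's theorem on stretched exponential sums [16]. For odd $p$, the diagonal adds a crossover at $t\asymp\sqrt N$.

The extra condition in Theorem 1.5 is not an artifact of the proof.

**1.7 Proposition.** *Let $p$ be even and let $\xi$ be real with $\mathbb E\xi^3\ne0$. For every sufficiently small $\lambda>0$ and $t_N=\lambda t_c$,*
$$\limsup_{N\to\infty}\frac{-\log\mathbb P(T_N\ge t_N)}{\Psi_N(t_N)}<1.$$

**1.8 Remark.** Two questions remain open. We do not identify the constant in the situation of Proposition 1.7. For even $p$, we prove $\log\mathbb P(T_N\le-t)\le-(1+o(1))t^2/(2\sigma_N^2)$ for $1\ll t\ll N$, but the matching lower bound only for $t\ll t_c$.

Finally, consider the $\beta$-ensemble on $\mathbb R^N$, with density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta e^{-N\sum_iV(\lambda_i)}$. Let $x_p$ be the $p$-th moment of its equilibrium measure. The next result removes both the convexity assumption and the condition $\alpha\ge2$ from [3, Theorem 1.1].

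**1.9 Theorem.** *Let $\alpha,\beta>0$, and let $V$ be continuous with $V(x)/|x|^\alpha\to v_\pm\in(0,\infty)$ as $x\to\pm\infty$. For every integer $p>\alpha$, $\frac1N\sum_i\lambda_i^p$ satisfies an LDP with speed $N^{1+\alpha/p}$. For odd $p$, the rate function is $v_\pm|x-x_p|^{\alpha/p}$ on $\{\pm(x-x_p)\ge0\}$. For even $p$, it is $\min(v_+,v_-)(x-x_p)^{\alpha/p}$ for $x\ge x_p$, and $+\infty$ otherwise.*

## 2 The case of sub-Gaussian Wigner matrices

### 2.1 Outline of proof

The three terms of $\Psi_N$ correspond to three mechanisms: a Gaussian deviation of the bulk, a shift of the sum of the diagonal entries, and a few eigenvalues of $X$ of order $\sqrt N s^{1/p}$. The main tool is Proposition 2.4, which computes the joint Laplace transform of a smooth linear statistic and of an arbitrary linear form of the entries. It shows when the bulk and the outliers decouple.

The upper bound combines this estimate with a covering by convex sets, in the spirit of Cook and Dembo [11]. For the lower bound we plant an enlarged copy of an almost optimal matrix $A$. This extends the planted blocks of [17], and it is what makes the two bounds match.

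### 2.2 Notation and exponential tightness

Write $X=Y+D$, with $D$ diagonal. We denote by $\|\cdot\|$ and $\|\cdot\|_2$ the operator and Hilbert–Schmidt norms, and by $e$ a pair $(i,j)$ with $i<j$. We set $\langle\Theta,Y\rangle=\sum_e\Theta_e\cdot Y_e$ and $|\Theta|^2=\sum_e|\Theta_e|^2$. The laws of $X$ and $Y$ are $P$ and $P_Y$.

Relative entropy is denoted by $H$. We use repeatedly the Gibbs inequality $H(Q|P)\ge\mathbb E_QG-\log\mathbb E_Pe^G$. Since $\Lambda(z)\le C|z|^2$ and $\Lambda_0(s)\le Cs^2$, it gives
$$H(Q|P)\ge c\,\|\mathbb E_QX\|_2^2.\tag{1}$$

The method of moments [2, Section 2.1] gives $\mathbb E\operatorname{tr}Y_N^k=Nm_k+O(1)$, the same for $X$, and $(Y_N^k)_{ii}\to m_k$ in $L^2$. It also gives, uniformly in $e$,
$$\mathbb E\big|\sqrt N(Y_N^k)_e\big|^4=O(1),\qquad \mathbb E\big[Y_e\operatorname{tr}Y_N^p\big]=\frac\mu N+O(N^{-3/2}),\qquad \mu:=p\,m_p\,\mathbb E|\xi|^2\xi.\tag{2}$$
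For the first bound, four contributing walks of length $k$ from $i$ to $j$ cover each of their edges at least twice. They cannot form a tree with $2k$ edges, because an edge separating $i$ from $j$ would be used four times. So they visit at most $2k$ vertices.

For the second, a contributing closed walk uses $e$ and covers every other edge at least twice. If its graph is not a tree, it has at most $(p+1)/2$ vertices, and such walks contribute $O(N^{-3/2})$. The main term comes from the $(1+O(1/N))\,p\,m_pN^{p/2-1}$ walks through $e$ that cover each edge of a tree exactly twice.

To bound $\sigma_N$ below, consider $p$-cycles with exactly $\lceil p/2\rceil$ ascents. There are at least $\binom Np$ of them. The Hoeffding component of $\operatorname{tr}Y_N^p$ on such a cycle is $2pN^{-p/2}\Re\Pi$, where $\Pi$ is the product of the entries along the cycle. With $\varrho=\mathbb E\xi^2\neq-1$, the expectation $\mathbb E\Pi^2$ equals $|\varrho|^p$ or $|\varrho|^{p-1}\varrho$. So $\mathbb E(\Re\Pi)^2$ is a positive constant, and $\liminf\sigma_N>0$.

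We also use the standard fact that the Hermitian matrices of rank at most $k$ with $\|M\|_2\le1$ have a $\delta$-net for $\|\cdot\|_2$ of cardinality at most $(C/\delta)^{CkN}$ (see [7, Lemma 3.1]).

**2.1 Lemma.** *There are $K>2$ and $c>0$ such that $W(X)=\sum_i\lambda_i(X)^2\mathbf 1_{|\lambda_i(X)|>K\sqrt N}$ satisfies $\mathbb P(W>u)\le e^{-N-cu}$ for all $u\ge0$. The same holds for $Y$.*

*Proof.* Let $S_k$ be the sum of the $k$ largest $\lambda_i^2$. Then $\sqrt{S_k}$ is the supremum of $\operatorname{tr}(XM)$ over the matrices $M$ above. It is at most twice the maximum over a $\frac14$-net. By Chernoff's inequality, $\mathbb P(S_k\ge u)\le e^{CkN-c'u}$. If exactly $k\geq1$ eigenvalues exceed $K\sqrt N$ in modulus, then $W=S_k\ge kK^2N$. For $K$ large,
$$\mathbb P(W>u)\le\sum_{k\ge1}e^{CkN-c'(u+kK^2N)/2}\le e^{-N-c'u/2}.\qquad\square$$

The next lemma is Marton's coupling [15], combined with the weighted Pinsker inequality of [6].

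**2.2 Lemma.** *If $H(Q|P_Y)=o(N^2)$, there is a coupling of $Y\sim Q$ and $Y'\sim P_Y$ with $\mathbb E|Y-Y'|^2=o(N^2)$.*

*Proof.* Let $\nu$ be the law of $\xi$, and let $q$ be a law with $H(q|\nu)=h$. Their maximal coupling has quadratic cost at most $2\int|x|^2d|q-\nu|=2\int\psi\,d(q-\nu)$, for some $\psi$ with $|\psi(x)|=|x|^2$. By the Gibbs inequality, the last integral is at most $h/\lambda+C\lambda$ for all small $\lambda>0$. The cost is therefore at most $C(\sqrt h+h)$.

Now couple the entries one after another, applying this to the conditional law of $Y_e$ given the previous entries. The chain rule for entropy and the Cauchy–Schwarz inequality give $\mathbb E|Y-Y'|^2\le C(N\sqrt H+H)$, where $H=H(Q|P_Y)$. $\square$

**2.3 Lemma.** *Let $\varphi(x)=u\cdot x+\varphi_2(x)$ and $\psi(x)=\omega\cdot x+\psi_2(x)$, with $|\varphi_2(x)|\le C|x|^2$ and $|\psi_2(x)|\le\eta|x|^2$, where $\eta$ is at most a small constant $\eta_0$. Let $\mathbb E_\psi$ denote the expectation under the law of $\xi$ tilted by $e^\psi$, and set $r=|\omega|+\eta$. Then*
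$$\big|\mathbb E_\psi\varphi-\mathbb E\varphi(\xi)-\operatorname{Cov}(\varphi(\xi),\psi(\xi))\big|\le C\big(|u|\,r\min(1,r)+r^2\big).$$

*Proof.* If $r\le1$, the laws tilted by $e^{s\psi}$, $0\le s\le1$, have uniformly bounded moments. The second derivative of $s\mapsto\mathbb E_{s\psi}\varphi$ is a joint cumulant of $(\varphi,\psi,\psi)$, so it is $O((1+|u|)r^2)$. Taylor's formula concludes.

If $r\ge1$, Jensen's inequality gives, for small $c$,
$$\exp\big(c\,\mathbb E_\psi|x|^2\big)\le e^{\eta}\,\mathbb Ee^{c|\xi|^2+\psi(\xi)}\le Ce^{C|\omega|^2}.$$
So $\mathbb E_\psi|x|^2\le Cr^2$, and each of the three terms is $O(|u|r+r^2)$. $\square$

### 2.3 The Laplace transform of smooth linear statistics

Let $f\in C_c^\infty(\mathbb R)$ be real valued, and let $F=\operatorname{tr}f(Y_N)$.

**2.4 Proposition.** *We have $\operatorname{Var}F=O(1)$. If $0<\tau=o(N)$, then uniformly in $|\theta|+|\Theta|\le\tau$,*
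$$\log\mathbb Ee^{\theta(F-\mathbb EF)+\langle\Theta,Y\rangle}=\sum_e\Lambda(\Theta_e)+\frac{\theta^2}2\operatorname{Var}F+\theta\operatorname{Cov}(F,\langle\Theta,Y\rangle)+o(\tau^2).$$

With $\Theta=0$, this gives the moderate deviations of $F$ at every scale between $1$ and $N$. The proof differentiates the Laplace transform by means of a Poisson equation, an idea due to Chatterjee [8, 9].

Let $Y^{e,x}$ be $Y$ with the entry $e$ replaced by $x$, and the transposed entry by $\bar x$. Set
$$\varphi_e(x)=N\big(F(Y^{e,x})-F(Y^{e,0})\big),\qquad v_e(Y)=\big(\nabla\varphi_e(0),\nabla^2\varphi_e(0)\big).$$
Neither depends on $Y_e$.

**2.5 Lemma.** *We have $|\nabla^2\varphi_e|\le C$ and $|\nabla^3\varphi_e|\le C/\sqrt N$ everywhere. Let $(Y,Y')$ be any coupling with $Y'\sim P_Y$ and $\mathbb E|Y-Y'|^2=o(N^2)$, and let $e$ be an independent uniform pair. Then, as $N\to\infty$, $v_e(Y)-v_e(Y')\to0$ in $L^2$, and $|v_e(Y')|^2$ is uniformly integrable.*

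*Proof.* Write $f(x)=\int\hat f(s)e^{isx}ds$ and $U_s=e^{isY_N}$. By Duhamel's formula, a $k$-th derivative of $F$ in the entry $e=(i,j)$ is a bounded linear combination of terms of the following form: $N^{-k/2}$ times the integral, against $s^k\hat f(s)ds$, of an average of products of $k$ entries of matrices $U_{s'}$, with $|s'|\le|s|$ and indices in $\{i,j\}$. This gives the two bounds.

Let $u_e=\nabla\varphi_e(Y_e)=2\sqrt Nf'(Y_N)_e$ and $w_e=\nabla^2\varphi_e(Y_e)$. We have $\|U_s(Y)-U_s(Y')\|_2\le|s|\,\|Y-Y'\|_2/\sqrt N$, and each entry of $U_s$ is involved in at most $N$ pairs $e$. Hence
$$\sum_e|u_e(Y)-u_e(Y')|^2+\sum_e|w_e(Y)-w_e(Y')|^2\le C|Y-Y'|^2.$$
For uniform $e$, the differences of $u_e$, of $w_e$ and of $Y_e$ therefore tend to $0$ in $L^2$. In particular $|Y_e|^2$ is uniformly integrable. By Taylor's formula,
$$v_e=(u_e-w_eY_e,\ w_e)+O\big((1+|Y_e|)\min(1,|Y_e|/\sqrt N)\big).$$
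Since $w_e$ is bounded, the $L^2$ convergence follows.

It remains to show that $|u_e(Y')|^2$ is uniformly integrable. Let $q$ be a polynomial within $\delta$ of $f'$ on $[-K,K]$. By Lemma 2.1,
$$\mathbb E\big|u_e(Y')-2\sqrt Nq(Y'_N)_e\big|^2\le\frac CN\,\mathbb E\|(f'-q)(Y'_N)\|_2^2\le C\delta^2+o(1).$$
By (2), $\sqrt Nq(Y'_N)_e$ is bounded in $L^4$. As $\delta$ is arbitrary, this concludes the proof. $\square$

*Proof of Proposition 2.4.* It suffices to consider an arbitrary sequence $(\theta,\Theta)$ with $|\theta|+|\Theta|\le\tau$. Let $G=\theta F+\langle\Theta,Y\rangle$ and $dQ\propto e^GdP_Y$. Since $|F|\le CN$ and $\Lambda\geq0$, (1) gives
$$H(Q|P_Y)\le C\tau N+\tau|\mathbb E_QY|\le C\tau N+C\tau\sqrt{H(Q|P_Y)}.$$
Thus $H(Q|P_Y)=o(N^2)$. Fix a coupling $(Y,Y')$ as in Lemma 2.2.

**The Poisson equation.** Let $F=\sum_JF_J$ be the Hoeffding decomposition under $P_Y$, indexed by sets $J$ of pairs. Put $\bar F=\sum_{J\ne\emptyset}F_J/|J|$. If $\mathbb E_e$ denotes integration of the entry $e$ against the law of $\xi$, then
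$$F-\mathbb EF=\sum_e(\bar F-\mathbb E_e\bar F).\tag{3}$$

Let $Y^{(\rho)}$ be obtained from $Y$ by keeping each entry with probability $\rho$, and replacing it otherwise by a fresh copy of $\xi$. Then
$$\bar F=\int_0^1\big(\mathbb E[F(Y^{(\rho)})|Y]-\mathbb EF\big)\frac{d\rho}\rho.$$
Hence $\bar\varphi_e(x):=N(\bar F(Y^{e,x})-\bar F(Y^{e,0}))$ is the conditional expectation, given $Y$, of the function $\varphi_e(x)$ associated with $Y^{(\rho)}$, where $\rho$ is uniform on $[0,1]$.

Use the same resampling for $Y$ and $Y'$. This preserves the law of $Y'$ and does not increase $|Y-Y'|$. By Jensen's inequality, all the conclusions of Lemma 2.5 hold for $\bar\varphi_e$ and $\bar v_e=(\nabla\bar\varphi_e(0),\nabla^2\bar\varphi_e(0))$.

**Linearization.** Under $Q$, the law of $Y_e$ given the other entries is that of $\xi$ tilted by $e^{\psi_e}$, where $\psi_e(x)=\frac\theta N\varphi_e(x)+\Theta_e\cdot x$. So (3) gives
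$$\mathbb E_QF-\mathbb EF=\frac1N\sum_e\mathbb E_Q\big[\mathbb E_{\psi_e}\bar\varphi_e-\mathbb E_e\bar\varphi_e\big].$$
Lemma 2.3 applies with a parameter $r_e\le C\frac\tau N(1+|v_e|)+|\Theta_e|$, and $\sum_e\mathbb E_Qr_e^2\le C\tau^2$.

Replace each bracket by $\operatorname{Cov}_e(\bar\varphi_e,\psi_e)$. Splitting according to whether $|\bar v_e|\le L$, we bound the total error by
$$C(1+L)\frac{\tau^2}N+C\tau\Big(\frac1{N^2}\sum_e\mathbb E_Q|\bar v_e|^2\mathbf 1_{|\bar v_e|>L}\Big)^{1/2}.$$
By uniform integrability, this is $o(\tau)$ on letting $N\to\infty$ and then $L\to\infty$.

**Return to $P_Y$.** In $L^2(\xi)$, the function $\varphi_e$ has norm at most $C(1+|v_e|)$. Its versions for $Y$ and $Y'$ differ by at most $C(|v_e(Y)-v_e(Y')|+N^{-1/2})$. The same is true of $\bar\varphi_e$. By Lemma 2.5 and the Cauchy–Schwarz inequality, replacing $\mathbb E_Q$ by $\mathbb E$ in $\frac1N\sum_e\mathbb E_Q\operatorname{Cov}_e(\bar\varphi_e,\psi_e)$ costs $o(\tau)$.

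By (3), the resulting sum is $\sum_e\mathbb E\operatorname{Cov}_e(\bar F,G)=\operatorname{Cov}(F,G)$. The same identity with $G=F$ shows that $\operatorname{Var}F=O(1)$. We have proved that, uniformly,
$$\mathbb E_QF-\mathbb EF=\theta\operatorname{Var}F+\operatorname{Cov}(F,\langle\Theta,Y\rangle)+o(\tau).$$
The left side is the derivative in $\theta$ of the log-Laplace transform. Integrating from $\theta=0$ ends the proof. $\square$

### 2.4 Exponential equivalences

From now on $f(x)=x^p\chi(x)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on $[-K,K]$. Let $g(x)=x^p-f(x)$.

By Lemma 2.1, $F-\operatorname{tr}Y_N^p\to0$ in $L^2$. Hence $\mathbb EF=Nm_p+O(1)$ and $\sigma_N^2=\operatorname{Var}F+o(1)=O(1)$. By (2) and Proposition 2.4, if $\tau=o(N)$ and $|\theta|+|\Theta|=O(\tau)$,
$$\log\mathbb Ee^{\theta(F-\mathbb EF)+\langle\Theta,Y\rangle}=\sum_e\Lambda(\Theta_e)+\frac{\theta^2\sigma_N^2}2+\frac\theta N\,\mu\cdot\sum_e\Theta_e+o(\tau^2).\tag{4}$$

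Note that $a=\int f'd\sigma_{sc}$. Define $B$ and $\Delta$ by
$$B=F-\mathbb EF+\frac{a\operatorname{tr}D}{\sqrt N},\qquad \operatorname{tr}f(X_N)-Nm_p=B+\Delta,$$
so that
$$T_N=B+\Delta+\operatorname{tr}g(X_N).\tag{5}$$

**2.6 Lemma.** *If $1\ll\tau\ll N$, then $\tau^{-2}\log\mathbb P(|\Delta|>\varepsilon\tau)\to-\infty$ for every $\varepsilon>0$.*

*Proof.* By Taylor's and Duhamel's formulas,
$$\Delta=\frac1{\sqrt N}\sum_i\big(f'(Y_N)_{ii}-a\big)D_{ii}+O\Big(1+\frac{\|D\|_2^2}N\Big).$$
The remainder is negligible, because $\mathbb P(\|D\|_2^2>\varepsilon\tau N)\le C^Ne^{-c\varepsilon\tau N}$.

Let $d(Y)^2=\frac1N\sum_i(f'(Y_N)_{ii}-a)^2$. Given $Y$ with $d(Y)\le\delta$, the first term exceeds $\varepsilon\tau$ in modulus with probability at most $2e^{-c\varepsilon^2\tau^2/\delta^2}$. It is therefore enough to show that $\tau^{-2}\log\mathbb P(d>\delta)\to-\infty$ for each $\delta>0$.

Polynomial approximation gives $\mathbb Ed\to0$, and $d$ is $(C/N)$-Lipschitz. If $-\log\mathbb P(d>\delta)=O(\tau^2)$ along a subsequence, then $Q=P_Y(\cdot\,|\,d>\delta)$ has entropy $o(N^2)$. Lemma 2.2 then gives $\mathbb E_Qd\to0$, a contradiction. $\square$

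For $t=t_N$ with $1\ll t\ll N^{p/2}$, set
$$R=\sqrt N\,t^{1/p},\qquad \tau=\min(t,R).$$
Then $\sqrt N\ll R\ll N$ and $t/R=(t/t_c)^{1-1/p}$. Moreover,
$$|\operatorname{tr}g(X_N)|\le(W/N)^{p/2}=t\,(W/R^2)^{p/2}.\tag{6}$$
Since $p-1\ge2$, differentiating along a segment gives, for Hermitian $A$ and $A'$,
$$|\operatorname{tr}A^p-\operatorname{tr}A'^p|\le p\,\|A-A'\|\max(\|A\|_2,\|A'\|_2)^{p-1}.\tag{7}$$

**2.7 Lemma.** *If $W(X)\le LR^2$, $\|A\|_2^2\le LR^2$ and $\|X-A\|\le\delta R$, then*
$$\big|\operatorname{tr}g(X_N)-N^{-p/2}\operatorname{tr}A^p\big|\le(C_L\delta+o(1))\,t.$$

*Proof.* Let $X^+$ be the part of the spectral decomposition of $X$ with eigenvalues larger than $K\sqrt N$ in modulus. Then $\|X^+\|_2^2=W$ and $\|X-X^+\|=o(R)$. The rank of $X^+$ is at most $W/N=O(t^{2/p})$, and $f$ is bounded. So $\operatorname{tr}g(X_N)=N^{-p/2}\operatorname{tr}(X^+)^p+o(t)$. Apply (7) to $X^+$ and $A$. $\square$

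### 2.5 Asymptotics of the upper tail

We first record that
$$\Psi_N(t)\asymp\tau^2,\qquad \Psi_N(t)\le\Psi_N((1-\varepsilon)t)+C\varepsilon^{2/p}\tau^2\quad(0<\varepsilon<1).\tag{8}$$
For the first estimate, one of $y$, $az$, $s$ is at least $t/3$, while $\Lambda_0^*(x)\ge cx^2$ and $0<c_p<\infty$ (see Section 2.7). For the second, take an almost optimal triple for $(1-\varepsilon)t$. Add $\varepsilon t$ to $y$ if $\tau=t$, and to $s$ if $\tau=R$.

*Proof of Theorem 1.5.* Passing to subsequences, we may assume that $\sigma_N\to\sigma$, that $\tau/\sqrt N$ converges in $[0,\infty]$, and that $t/R\to\ell\in[0,\infty]$. If $0<\ell<\infty$, the hypothesis says that $\mu=0$. Fix a small $\varepsilon>0$.

**Upper bound.** By (8), we may assume $-\log\mathbb P(T_N\ge t)=O(\tau^2)$. The constants $C$ below do not depend on $\varepsilon$.

For a law $Q$ with $H(Q|P)=O(\tau^2)$, put
$$A=\mathbb E_QX,\qquad y=\mathbb E_QF-\mathbb EF,\qquad z=\operatorname{tr}A/\sqrt N.$$
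Since $P$ is a product measure, $H(Q|P)$ is at least the entropy of the marginal of $Y$ plus the entropies of the diagonal entries. By the Gibbs inequality and (4), if $|\theta|+|\Theta|=O(\tau)$ and $\theta\,\mu\cdot\sum_e\Theta_e=0$, then
$$H(Q|P)\ge\theta y-\frac{\theta^2\sigma^2}2+\sum_e\big(\Theta_e\cdot A_e-\Lambda(\Theta_e)\big)+\sum_i\Lambda_0^*(A_{ii})-o(\tau^2).\tag{9}$$
Taking $\theta=\pm\tau$ and $\Theta=0$ shows that $y=O(\tau)$. By (1), $|z|\le\|A\|_2=O(\tau)$.

*The case $\ell=0$.* By (6) and Lemmas 2.1 and 2.6, the event
$$\{T_N\ge t,\ |\Delta|\le\varepsilon t,\ |\operatorname{tr}g(X_N)|\le\varepsilon t\}$$
carries at least half the probability of $\{T_N\ge t\}$. Let $Q$ be $P$ conditioned on it. Then $y+az\ge(1-2\varepsilon)t$ by (5). Using (9) with $\theta=y/\sigma^2$ and $\Theta=0$, and the convexity of $\Lambda_0^*$, we get
$$-\log\mathbb P(T_N\ge t)\ge\Psi_N((1-2\varepsilon)t)-o(\tau^2).$$

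*The case $\ell>0$.* Now $\tau\asymp R$. For a large constant $L$, the event $\{T_N\ge t,\ |\Delta|\le\varepsilon t,\ W\le LR^2\}$ carries at least half the probability of $\{T_N\ge t\}$. On this event, the part of $X$ with eigenvalues larger than $\varepsilon R$ in modulus has rank at most $L/\varepsilon^2$ and Hilbert–Schmidt norm at most $\sqrt LR$. So the event is covered by $e^{O(N)}=e^{o(R^2)}$ balls of radius $2\varepsilon R$ for the operator norm.

Let $Q$ be $P$ conditioned on the intersection of the event with the ball that makes this intersection most likely. Then
$$H(Q|P)\le-\log\mathbb P(T_N\ge t)+o(R^2).$$
The ball is convex, so $\|X-A\|\le4\varepsilon R$ holds $Q$-almost surely. By (5) and Lemma 2.7,
$$y+az+N^{-p/2}\operatorname{tr}A^p\ge(1-C\varepsilon)t.\tag{10}$$

We next replace $A$ by a matrix $A'$ whose cost is $I(A')$. Let $S=\{i:|A_{ii}|>\varepsilon R\}$, so that $|S|\le C/\varepsilon^2$. Define
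$$\Phi_{ij}=\begin{cases}\Lambda&\text{if }i<j\text{ and }i,j\notin S,\\ \Lambda_\infty&\text{for the other }i<j,\\ b^*&\text{if }i=j\in S.\end{cases}$$
For every $\delta>0$,
$$\Lambda\le\Lambda_\infty+\delta|\cdot|^2+C_\delta,\qquad \Lambda_0\le b^*+\delta|\cdot|^2+C_\delta.$$
The first bound holds because the convex functions $x^{-2}\Lambda(x\,\cdot)$ are equicontinuous on the unit circle. The second follows from the definition of $b_\pm$.

Let $\Theta_{ij}$ maximize $\omega\mapsto\omega\cdot A_{ij}-\Phi_{ij}(\omega)-\delta|\omega|^2$. Since $\Phi_{ij}\ge0=\Phi_{ij}(0)$, we have $|\Theta_{ij}|\le|A_{ij}|/\delta$, so $|\Theta|=O(\tau)$. By convex duality, the maximum equals
$$\Phi_{ij}^*(A'_{ij})+\frac{|A_{ij}-A'_{ij}|^2}{4\delta}$$
for some $A'_{ij}$. Set $A'_{ii}=0$ for $i\notin S$, and complete $A'$ into a Hermitian matrix.

Apply (9) with this $\Theta$, taking $\theta=y/\sigma^2$ if $\ell<\infty$ and $\theta=0$ if $\ell=\infty$. For $i\in S$, use $\Lambda_0^*(A_{ii})\ge\Theta_{ii}A_{ii}-\Lambda_0(\Theta_{ii})$. The constant $C_\delta$ is lost on only $O(N)=o(R^2)$ entries. With $z'=\sum_{i\notin S}A_{ii}/\sqrt N$, we obtain
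$$H(Q|P)\ge\frac{y^2}{2\sigma^2}\mathbf 1_{\ell<\infty}+N\Lambda_0^*\Big(\frac{z'}{\sqrt N}\Big)+\sum\Big(\Phi_{ij}^*(A'_{ij})+\frac{|A_{ij}-A'_{ij}|^2}{4\delta}\Big)-o(R^2).$$

All the displayed terms are nonnegative, so $\sum|A_{ij}-A'_{ij}|^2\le C\delta R^2$. Take $\delta$ to be a small multiple of $\varepsilon^2$. Then $\|A-A'\|\le2\varepsilon R$, $\|A'\|_2\le CR$, and $A'_{ii}\ne0$ exactly when $i\in S$. Therefore
$$\sum\Phi^*_{ij}(A'_{ij})=I(A')\ge c_pNs^{2/p},\qquad s:=N^{-p/2}(\operatorname{tr}A'^p)_+.$$
Also $z-z'=O(R/\sqrt N)=o(t)$, and $y=o(t)$ if $\ell=\infty$. By (7) and (10),
$$y\mathbf 1_{\ell<\infty}+az'+s\ge(1-C\varepsilon)t.$$
Thus $-\log\mathbb P(T_N\ge t)\ge\Psi_N((1-C\varepsilon)t)-o(\tau^2)$. In both cases, (8) gives the upper bound on letting $\varepsilon\to0$.

**Lower bound.** Let $(y,z,s)$ achieve $\Psi_N(t)$ up to $o(\tau^2)$. Then $y,z=O(\tau)$ and $s=O(t)$. We may assume that $(y+az)/\tau\to x$ and $s/t\to\varsigma$. If $\ell=0$, then $\varsigma=0$.

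If $\ell<\infty$, (4) gives
$$\Gamma(\lambda):=\lim\tau^{-2}\log\mathbb Ee^{\lambda\tau B}=\frac{\lambda^2\sigma^2}2+\lim\frac N{\tau^2}\Lambda_0\Big(\frac{a\lambda\tau}{\sqrt N}\Big).$$
The last limit is $a^2\lambda^2\mathbb E\zeta^2/2$, or $r^{-2}\Lambda_0(a\lambda r)$, or $b^*(a\lambda)$, according as $\tau/\sqrt N$ tends to $0$, to $r\in(0,\infty)$, or to $\infty$. The third case uses the regular tails of $\zeta$ and Varadhan's lemma.

So $\Gamma$ is finite and differentiable. By the Gärtner–Ellis theorem [13, Theorem 2.3.6], $B/\tau$ satisfies an LDP with speed $\tau^2$ and rate function $\Gamma^*$. If $\ell=\infty$, we replace $x$ by $0$ and read $\Gamma^*(x)$ as $0$. In all cases, Young's inequality gives
$$\Psi_N(t)\ge\tau^2\Gamma^*(x)+c_p\varsigma^{2/p}R^2-o(\tau^2),\qquad x\tau+\varsigma t\ge(1-o(1))t.$$
We will show that
$$\log\mathbb P\big(T_N\ge(1-\varepsilon)t\big)\ge-\tau^2\Gamma^*(x)-(c_p+\varepsilon)\varsigma^{2/p}R^2-o(\tau^2).\tag{11}$$
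Applied to $t/(1-\varepsilon)$ and combined with (8), this proves the lower bound.

If $\ell=0$, (11) follows from the LDP for $B/\tau$, together with (5), (6) and Lemmas 2.1 and 2.6. Assume from now on that $\ell>0$.

*First step: a deviation of the bulk without outliers.* We claim that for every $\delta>0$,
$$\log\mathbb P\big(B\ge(x-\delta)\tau,\ \|X\|\le\delta R\big)\ge-\tau^2\Gamma^*(x)-o(\tau^2).\tag{12}$$
If $\ell=\infty$, the probability tends to $1$, by Lemma 2.1 and since $\operatorname{Var}B=O(1)$. Otherwise $\mu=0$. Choose $\lambda$ with $\Gamma^*(x)=\lambda x-\Gamma(\lambda)$.

If $\|Y\|>\delta R/2$, then $\operatorname{tr}(YM)\ge\delta R/4$ for one of $e^{O(N)}$ rank-one matrices $M$ with $\|M\|_2\le1$. Apply (4) with $\theta=\lambda\tau$ and with $\Theta$ a small multiple of $\delta RM$. This gives
$$\mathbb E\big[e^{\lambda\tau B}\mathbf 1_{\|Y\|>\delta R/2}\big]\le e^{\tau^2\Gamma(\lambda)-c\delta^2R^2+o(R^2)}.$$
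The same bound holds with $D$ in place of $Y$. This follows from a union bound, independence, $\Lambda_0\ge0$, and
$$\mathbb E\big[e^{a\lambda\tau\zeta/\sqrt N}\mathbf 1_{|\zeta|>\delta R/2}\big]\le e^{-c\delta^2R^2}.$$
Hence
$$\mathbb P\big(|B/\tau-x|<\eta,\ \|X\|>\delta R\big)\le e^{-\tau^2\Gamma^*(x)+|\lambda|\eta\tau^2-c\delta^2R^2+o(R^2)}.$$
For small $\eta$, this is negligible compared with $\mathbb P(|B/\tau-x|<\eta)\ge e^{-\tau^2\Gamma^*(x)-o(\tau^2)}$. This proves (12).

*Second step: planting a block.* If $\varsigma=0$, the block below is empty. Otherwise, fix a finite matrix $A$ with $\operatorname{tr}A^p>0$ and $I(A)<(c_p+\varepsilon)(\operatorname{tr}A^p)^{2/p}$. Call the index $i$ *heavy* if $A_{ii}\ne0$, and *light* otherwise.

In case 1 of (R), no index is heavy. In case 3, we take $A$ among the matrices in the proof of Proposition 1.3. So a nonzero off-diagonal entry occurs in a heavy row only when $\xi$ has regular tails.

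Multiplying $A$ by a number slightly smaller than $1$ does not increase $I(A)$. We may therefore assume that each entry $A_{ij}$, $i<j$, between light indices lies in the relative interior of the convex hull of the support of $\xi$. It is then the mean of an exponential tilt of $\xi$, whose relative entropy is $\Lambda^*(A_{ij})$.

Let $n=\lfloor R(\varsigma/\operatorname{tr}A^p)^{1/p}\rfloor$. Replace each light index by $n$ consecutive copies, and keep each heavy index once. On the new index set $\mathcal S$, define $A^{(n)}$ to have entries $A_{ij}$, $\sqrt nA_{ij}$ or $nA_{ij}$, according as none, one or both of $i,j$ are heavy. Then $A^{(n)}=nUAU^*$ for an isometry $U$. Thus
$$|\mathcal S|=O(R)=o(N),\qquad \|A^{(n)}\|_2=O(R),\qquad N^{-p/2}\operatorname{tr}(A^{(n)})^p=(\varsigma+o(1))t.$$

Let $X_{\mathcal S}$ be the upper left corner of $X$ of size $|\mathcal S|$, padded with zeros, and pad $A^{(n)}$ likewise. We claim that for a constant $C_A$ and every $\delta>0$,
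$$\log\mathbb P\big(\|X_{\mathcal S}-A^{(n)}\|\le\delta R,\ \|X_{\mathcal S}\|_2\le C_AR\big)\ge-n^2I(A)-o(n^2).\tag{13}$$
The blocks are independent, so we treat them separately. Let $\eta>0$ be small.

- Between two distinct light indices, tilt the $n^2$ entries so that their mean is $A_{ij}$. Under the tilt, with probability tending to one, the centered block has operator norm $O(\sqrt n)$ and Hilbert–Schmidt norm $O(n)$, and the log-likelihood ratio is $n^2\Lambda^*(A_{ij})+o(n^2)$. The light diagonal blocks satisfy the same norm bounds without tilting.
- Between a heavy and a light index, require each of the $n$ entries to be within $\eta\sqrt n$ of its target. Each does so with probability at least $e^{-n(\Lambda_\infty^*(A_{ij})+o(1))}$. This follows from the regular tails of $\xi$ if $A_{ij}\neq0$, and it is immediate if $A_{ij}=0$.
- Between heavy indices, require the entry to be within $\eta n$ of its target. This has probability at least $e^{-n^2(\Lambda_\infty^*(A_{ij})+o(1))}$ if $i<j$, and at least $e^{-n^2(b(A_{ii})+o(1))}$ if $i=j$.

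The last two kinds of entries produce an error $O(\eta n)$ in Hilbert–Schmidt norm. This proves (13).

*Third step: conclusion.* Let $X'$ be $X$ with the corner $X_{\mathcal S}$ replaced by an independent copy. It is a Wigner matrix independent of $X_{\mathcal S}$. Intersect the event (12) for $X'$ with the event (13). The intersection has at least the probability required in (11).

We may also impose
$$W(X)\le LR^2,\qquad \|X'_{\mathcal S}\|_2^2\le LR^2,\qquad |\Delta(X')|\le\delta t.$$
Indeed, for $L$ large and independent of $\delta$, the complementary events are exponentially smaller than the intersection. This follows from Lemma 2.1, Chernoff's inequality and Lemma 2.6.

On the resulting event, $X-X'$ has rank at most $|\mathcal S|$, so
$$|\operatorname{tr}f(X_N)-\operatorname{tr}f(X'_N)|\le\|f'\|_\infty\sqrt{|\mathcal S|/N}\,\|X-X'\|_2=o(R)=o(t).$$
Moreover $\|X-A^{(n)}\|\le3\delta R$, so Lemma 2.7 gives $\operatorname{tr}g(X_N)\ge(\varsigma-C\delta)t$, with $C$ independent of $\delta$. Hence $T_N\ge x\tau+\varsigma t-C\delta t$. For $\delta$ small, this is at least $(1-\varepsilon)t$, which proves (11). $\square$

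### 2.6 The large deviations principle and the critical scale

*Proof of Theorem 1.2.* For $u>0$ we have $t_c\ll uN\ll N^{p/2}$, and $\Psi_N(uN)\sim c_pu^{2/p}N^{1+2/p}$. So Theorem 1.5 gives the upper tail. For odd $p$, it gives the lower tail when applied to $-X$.

For even $p$ we have $g\ge0$ and $a=0$. By (4), (5), Lemma 2.6 and Chernoff's inequality,
$$\log\mathbb P(T_N\le-t)\le-(1+o(1))\frac{t^2}{2\sigma_N^2}\qquad(1\ll t\ll N).$$
Taking $t=N/\log N$ shows that the lower tail is negligible at speed $N^{1+2/p}$. Where $J_p$ is finite, it is continuous and strictly monotone on each side of $m_p$. The tail estimates therefore imply the LDP. $\square$

For $t\ll t_c$, the term $\operatorname{tr}g(X_N)$ is negligible by (6) and Lemma 2.1. The Gärtner–Ellis theorem then turns the last display into an equality, as announced in Remark 1.8.

*Proof of Proposition 1.7.* For $\lambda$ small, $t=\lambda t_c$ satisfies $t^{2-2/p}\le c_p\sigma_N^2N$. Then $s=0$ is optimal, and $\Psi_N(t)=t^2/(2\sigma_N^2)$. We may assume $\sigma_N\to\sigma$.

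Let $Z=\frac1N\sum_eY_e$, so that $\|Y\|\ge2|Z|$. By (4) and the Gärtner–Ellis theorem, $(B,Z)/t$ satisfies an LDP with speed $t^2$. Its rate function is that of a centered Gaussian vector with variances $\sigma^2$ and $1/2$ and covariance $\mu/2\ne0$. At the point $(y,y\mu/(2\sigma^2))$, this rate equals $y^2/(2\sigma^2)$.

Take $y=1-\eta$ with $\eta\le1/2$, and recall that $D$ is independent of $Y$. For some $c>0$ independent of $\eta$, the event
$$\{B\ge(1-2\eta)t,\ |Z|\ge ct,\ \|D\|\le ct\}$$
has probability at least $e^{-(1-\eta)^2t^2/(2\sigma^2)-o(t^2)}$. On it $\|X\|\ge ct$, so $\operatorname{tr}g(X_N)\ge(ct/\sqrt N)^p=c^p\lambda^{p-1}t$. If $3\eta<c^p\lambda^{p-1}$, then $T_N\ge t$ on this event, outside the negligible event $\{|\Delta|>\eta t\}$. $\square$

### 2.7 Computation of $c_p$

The inequality $\Lambda^*\ge2\kappa|\cdot|^2$ is equivalent to $\Lambda\le|\cdot|^2/(8\kappa)$. Thus $\kappa>0$ and $\Lambda_\infty^*\ge2\kappa|\cdot|^2$, so that
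$$I(A)\ge\sum_ib(A_{ii})+\kappa\sum_{i\ne j}|A_{ij}|^2.\tag{14}$$
As $|\operatorname{tr}A^p|^{2/p}\le\|A\|_2^2$, we get $c_p\ge\min(b_+,b_-,\kappa)>0$.

To see that $c_p<\infty$, pick $z$ with $\Re z\ne0$ and $\Lambda^*(\pm z)<\infty$. For even $p$, take any nonzero $A$ with zero diagonal and upper entries in $\{0,z\}$. For odd $p$, put entries $\pm z$ above the diagonal along a $p$-cycle with $(p+1)/2$ ascents. Then $\operatorname{tr}A^p=\pm2p|z|^{p-1}\Re z$, and the sign can be chosen freely.

*Proof of Proposition 1.3.* The lower bound in (a) was just proved. In (b), replacing the negative diagonal entries of $A$ by $0$ does not decrease $\operatorname{tr}A^p$, by the monotonicity of eigenvalues. It also does not increase the right side of (14). Hence $c_p\ge\min(b_+,\kappa)$.

For the upper bounds, the $1\times1$ matrix $(1)$ gives $c_p\le b_+$. For even $p$, the matrix $(-1)$ gives $c_p\le b_-$. Finally, let $A$ be the $k\times k$ matrix with zero diagonal and all other entries equal to a real $z\neq0$, with $z>0$ if $p$ is odd. Then
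$$\frac{I(A)}{(\operatorname{tr}A^p)^{2/p}}=\frac{\binom k2\Lambda^*(z)}{z^2\big((k-1)^p+(-1)^p(k-1)\big)^{2/p}}\ \underset{k\to\infty}{\longrightarrow}\ \frac{\Lambda^*(z)}{2z^2}.\qquad\square$$

## 3 The case of $\beta$-ensembles

As in [3, Section 3.1], we compare partition functions with different numbers of particles. We then use an exponential moment of the outliers in place of the concentration inequalities that required convexity.

*Proof of Theorem 1.9.* By [2, Theorem 2.6.1 and Lemma 2.6.2], the empirical measure $L_N$ satisfies an LDP with speed $N^2$ for the weak topology. Its good rate function vanishes only at the equilibrium measure, which has compact support.

For $n\le N$, let
$$Z_n=\int\prod_{i<j\le n}|\lambda_i-\lambda_j|^\beta e^{-N\sum_{i\le n}V(\lambda_i)}d\lambda.$$
Restrict the last variable to $[0,1]$ and apply Jensen's inequality. Since $\int_0^1\log|x-\lambda|\,dx\ge-C$ for all $\lambda$, we get $Z_{n+1}\ge e^{-CN}Z_n$.

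**Upper bound.** Fix $\varepsilon>0$. Let $v(x)=v_\pm|x|^\alpha$ for $\pm x>0$. Call $\lambda_i$ an outlier if $|\lambda_i|>L$, where $L\geq1$, and let $U$ be the sum of $v(\lambda_i)$ over the outliers.

Bound each factor $|\lambda_i-\lambda_j|$ that involves an outlier by $2\max(|\lambda_i|,|\lambda_j|)$. For $L$ large enough and all $k\ge1$, we obtain
$$\mathbb E\big[e^{(1-\varepsilon)NU};\ k\text{ outliers}\big]\le N^ke^{CNk}\Big(\int_{|x|>L}|2x|^{\beta N}e^{-NV(x)+(1-\varepsilon)Nv(x)}dx\Big)^k\le e^{-kN}.$$
So $\mathbb Ee^{(1-\varepsilon)NU}\le2$, and with probability tending to one there is no outlier. We may assume that $[-L,L]$ contains the support of the equilibrium measure.

Write $x^p=f+g$ with $f=x^p\chi$, where $\chi$ is continuous and compactly supported, $0\le\chi\le1$, and $\chi=1$ on $[-L,L]$. For $\delta>0$, the event $\{|\int f\,dL_N-x_p|>\delta\}$ has probability at most $e^{-cN^2}$.

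Let $w=v_+$ for odd $p$, and $w=\min(v_+,v_-)$ for even $p$. Since $p>\alpha$, we have $\sum_ig(\lambda_i)\le(U/w)^{p/\alpha}$. So for $u>\delta$,
$$\mathbb P\Big(\frac1N\sum_i\lambda_i^p\ge x_p+u\Big)\le2e^{-(1-\varepsilon)w(u-\delta)^{\alpha/p}N^{1+\alpha/p}}+e^{-cN^2}.$$
For odd $p$, the lower tail is treated by reflection. For even $p$ it is negligible, because $g\ge0$.

**Lower bound.** The event
$$\Big\{\max_i|\lambda_i|\le L,\ \Big|\frac1N\sum_{i\ge2}\lambda_i^p-x_p\Big|\le\delta\Big\}$$
has probability tending to one. Let $u>0$. Keeping $\lambda_2,\dots,\lambda_N$ fixed, replace the condition $|\lambda_1|\le L$ by $\pm\lambda_1\in[(uN)^{1/p},(uN)^{1/p}+1]$.

Before the change, the distances $|\lambda_1-\lambda_j|$ are at most $2L$. After it, they are at least $1$. The probability is therefore multiplied by at least
$$\exp\big(-(v_\pm+o(1))u^{\alpha/p}N^{1+\alpha/p}-CN\big).$$
On the new event, $\frac1N\sum_i\lambda_i^p$ is within $2\delta$ of $x_p+(\pm1)^pu$ for $N$ large. This gives the matching lower bound. $\square$
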